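\documentclass[letterpaper,12pt,oneside]{book}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\newenvironment{step}[1][]{\par\medskip\emph{Step #1.}}{\par\medskip}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{appendixlemma}{Lemma}[chapter]

\begin{document}

\frontmatter

\begin{center}
{\Huge Stable Multiplicities of Words\\[2mm] and Closed Geodesics}

\vspace{1cm}
Claude. Autonomous unpublished manuscript

\vspace{1.5cm}
\textbf{Abstract}
\end{center}

Two elements of a free group are trace equivalent if they have the same trace in every representation into $SL_2(\mathbb{C})$. Such pairs force multiplicities in the length spectrum of every hyperbolic surface. Ginzburg and Rudnick studied conditions on the exponents of a word $a^{m_1}b^{n_1}\cdots a^{m_p}b^{n_p}$ which leave only the obvious equivalences, namely conjugation, inversion, and reversal.

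Our first main result is that it suffices for the numbers $|m_j|$ to be distinct and the numbers $|n_j|$ to be distinct. No condition on sums of exponents is needed, and the absolute values cannot be dropped. We prove the corresponding statement in free groups of every rank. For an arbitrary word, we bound the number of equivalent conjugacy classes in terms of the number of repeated syllables, independently of the length.

Our second main result is that when the $n_j$ are positive, it suffices for the $m_j$ to be distinct. Both results give explicit closed geodesics whose length has multiplicity exactly two on almost every closed hyperbolic surface.

\tableofcontents

\mainmatter

\chapter{Introduction}
\label{ch:Introduction}

This paper concerns the problem of recovering an element of a free group from its traces in two-dimensional representations. We begin by explaining where the problem comes from, and we then state our results.

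\section{Origins of stable multiplicities}

\subsection{Traces and lengths}

Throughout, $F$ is the free group with basis $x_1,\dots,x_r$. When $r=2$, we also write $F=F(a,b)$.

\begin{definition}
Two elements $w,w'\in F$ are \emph{trace equivalent}, written $w\equiv w'$, if $\tr\rho(w)=\tr\rho(w')$ for every homomorphism $\rho:F\rightarrow SL_2(\mathbb{C})$.
\end{definition}

Horowitz~\cite{Horowitz} found arbitrarily large families of trace equivalent elements no two of which are conjugate. The length of a closed geodesic on a hyperbolic surface is a function of the trace of its holonomy, and Randol~\cite{Randol} deduced that the length spectrum of such a surface has unbounded multiplicities. Coincidences of this kind survive every deformation of the metric and are called \emph{stable}. The problem of describing them is surveyed by Anderson~\cite{Anderson}; see also~\cite{Leininger,KLSS,LLM}.

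\subsection{Syllables}

Every element $w\neq1$ of $F$ is conjugate to a word
\begin{equation}
\label{eqn:syllables}
x_{i_1}^{m_1}x_{i_2}^{m_2}\cdots x_{i_L}^{m_L}
\end{equation}
in which all $m_k$ are nonzero and, if $L\geq2$, we have $i_k\neq i_{k+1}$ for all $k\in\mathbb{Z}/L\mathbb{Z}$. This word is unique up to cyclic rotation of its factors. For $w=1$ we put $L=0$.

\begin{definition}
The factors in~\eqref{eqn:syllables} are the \emph{syllables} of $w$. The \emph{type} of the syllable $x_i^m$ is the pair $(i,|m|)$. A syllable is \emph{repeated} if another syllable of $w$ has the same type. The \emph{reverse} $\overline{w}$ is obtained by reading $w$ backwards without changing any exponent.
\end{definition}

In $F(a,b)$, the elements $w$, $w^{-1}$, $\overline{w}$, and $\overline{w}^{\,-1}$ are always trace equivalent (Lemma~\ref{lem:obvious}).

\begin{definition}
An element $w\in F(a,b)$ has \emph{stable multiplicity one} if every element trace equivalent to $w$ is conjugate to one of these four.
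\end{definition}

\subsection{The problem of Ginzburg and Rudnick}

Consider a word
\begin{equation}
\label{eqn:twoletters}
w=a^{m_1}b^{n_1}\cdots a^{m_p}b^{n_p}
\end{equation}
with $p\geq1$ and all exponents nonzero. By results of Horowitz~\cite{Horowitz} and Southcott~\cite{Southcott}, the traces of $w$ determine the unordered lists of the $|m_j|$ and of the $|n_j|$. What remains is to find the signs and the order of the exponents.

Ginzburg and Rudnick~\cite{GR} did this under hypotheses which forbid coincidences among sums of exponents. Their basic notion is the following.

\begin{definition}
A vector $(m_1,\dots,m_p)$ of nonzero integers is \emph{non-singular} if $m_k\neq\sum_{j\in S}m_j$ for every index $k$ and every set of indices $S\neq\{k\}$.
\end{definition}

They also conjectured a more general sufficient condition for stable multiplicity one, which Lawton, Louder, and McReynolds~\cite{LLM} record as a conjecture. Our description of~\cite{GR} rests on memory and on the account in~\cite{LLM}, and we have not checked the wording of the conjecture against the original. We therefore decide the question for each of the following three conditions on the word~\eqref{eqn:twoletters}.
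\begin{enumerate}
\item[(A)] The vectors $(m_j)$ and $(n_j)$ are non-singular.
\item[(B)] The numbers $|m_j|$ are distinct, and the numbers $|n_j|$ are distinct.
\item[(C)] The numbers $m_j$ are distinct, and the numbers $n_j$ are distinct.
\end{enumerate}
For $p\geq3$, each of these conditions implies the next.

\section{Summary of main results}

Our first theorem holds in every rank.

\begin{theorem}
\label{thm:main}
Let $w\in F$ have no repeated syllables, and let $w'\equiv w$. Then $w'$ is conjugate to $w^{\pm1}$ or to $\overline{w}^{\,\pm1}$. If at least three different generators occur in the syllables of $w$, then $w'$ is conjugate to $w^{\pm1}$.
\end{theorem}

\begin{corollary}
\label{cor:GR}
Each of the conditions (A) and (B) implies that $w$ has stable multiplicity one. Condition~(C) does not.
\end{corollary}

For example, the corollary applies whenever the $|m_j|$ and the $|n_j|$ are the numbers $1,\dots,p$ in any two orders, although there are then many relations among sums of exponents.

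The theorem follows from an invariant of trace equivalence which is defined for all words. Given two types, we count the places where syllables of these types stand next to each other. A place counts as $+1$ if the two exponents have the same sign and as $-1$ otherwise. We show in Theorem~\ref{thm:adjacency} that the traces determine these counts. The same invariant shows that large stable multiplicities require many repetitions.

\begin{theorem}
\label{thm:bound}
If $w\in F$ has $R\geq1$ repeated syllables, then at most $8^R(2R-1)!$ conjugacy classes are trace equivalent to $w$.
\end{theorem}

Our second main result allows the exponents of one generator to repeat arbitrarily often.

\begin{theorem}
\label{thm:onesided}
Suppose that in the word~\eqref{eqn:twoletters} the integers $m_j$ are distinct and the integers $n_j$ are positive. Then $w$ has stable multiplicity one.
\end{theorem}

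The sign condition cannot be omitted, even when the $|m_j|$ are distinct (Example~\ref{ex:onesided}). We do not know whether it can be omitted when $(m_j)$ is non-singular, and we do not classify trace equivalent pairs in general.

Finally, we apply these results to length spectra. Let $S$ be a closed oriented surface of genus at least two. Let $\Sigma\subset S$ be a one-holed torus, and write $\pi_1(\Sigma)=F(a,b)$, where $a$ and $b$ are simple loops crossing once.

\begin{theorem}
\label{thm:surfaces}
Let $\gamma$ be the closed curve on $S$ given by a word~\eqref{eqn:twoletters} with $p\geq3$ which satisfies condition~(B) or the hypotheses of Theorem~\ref{thm:onesided}. For almost every hyperbolic metric on $S$, exactly two primitive unoriented closed geodesics have the length of $\gamma$. They are given by $w$ and~$\overline{w}$.
\end{theorem}

Our method continues that of Horowitz~\cite{Horowitz}, who evaluated the trace on a polynomial family of representations and read the types of the syllables from the leading coefficient; a recent account is in~\cite{Kapovich}. Explicit expansions of traces of two-generator words were given by Southcott~\cite{Southcott} and Traina~\cite{Traina}, and the strategy of recovering the order of the exponents from further terms of an expansion is that of~\cite{GR}. The point here is to divide by the leading coefficient and take a logarithm. At second order, the only terms involving two different generators come from neighboring syllables, and they can be separated by their poles at roots of unity.

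\section{Organization}

In Chapter~\ref{ch:Invariants}, we expand the trace of a word and prove that the signed counts of neighboring syllables are invariants of trace equivalence.

In Chapter~\ref{ch:Reconstruction}, we reconstruct words from these counts. We then use a second expansion to prove Theorem~\ref{thm:onesided}, and we give the examples which delimit our hypotheses.

In Chapter~\ref{ch:Geodesics}, we pass to closed surfaces by means of a theorem of Leininger. Appendix~\ref{ch:Appendix} contains two lemmas on rational functions.

\chapter{Invariants of trace functions}
\label{ch:Invariants}

We will send each generator to a rank one perturbation of the identity matrix. The trace of a word then becomes a sum over sets of syllables, and only sets with at most two elements affect its three leading coefficients.

\section{Preliminaries}

The two lemmas of this section are classical.

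\begin{lemma}
\label{lem:obvious}
We have $w\equiv w^{-1}$ for all $w\in F$, and $w\equiv\overline{w}$ for all $w\in F(a,b)$.
\end{lemma}

\begin{proof}
An element of $SL_2(\mathbb{C})$ has the same trace as its inverse. For the second statement, let $A,B\in SL_2(\mathbb{C})$ and put $C=AB-BA$. Since $\tr C=\tr CA=0$, the polarized Cayley--Hamilton identity gives $CA+AC=(\tr A)C$. This says that $CA=A^{-1}C$, and likewise $CB=B^{-1}C$. The matrix $C$ is invertible for a dense set of pairs $(A,B)$, so $\tr w(A,B)=\tr w(A^{-1},B^{-1})$ for all pairs. Finally, $w(a^{-1},b^{-1})=\overline{w}^{\,-1}$.
\end{proof}

\begin{lemma}
\label{lem:homology}
Suppose $w\equiv w'$. After replacing $w'$ by its inverse if necessary, $w$ and $w'$ have the same exponent sum in each generator. Any two trace equivalent elements with the same exponent sums have the same trace in every representation into $GL_2(\mathbb{C})$.
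\end{lemma}

\begin{proof}
Let $h,h'\in\mathbb{Z}^r$ be the vectors of exponent sums. The representations $x_i\mapsto\diag(s_i,s_i^{-1})$ give an identity $s^h+s^{-h}=s^{h'}+s^{-h'}$ of Laurent polynomials, so $h'=\pm h$. For the last statement, write the image of each generator as a scalar times an element of $SL_2(\mathbb{C})$. When $h=h'$, the scalars multiply both traces by the same factor.
\end{proof}

\section{Expansion of the trace}

For a nonzero integer $m$, we write
\[
u_m(X)=\frac{1}{X^m-1}.
\]
Let $T$ and $X_1,\dots,X_r$ be variables. For $1\leq i\leq r$, put
\[
e_i=\begin{pmatrix}1\\ i\end{pmatrix},\qquad f_i=\begin{pmatrix}1-iT& T\end{pmatrix},\qquad P_i=e_if_i,
\]
where $i$ is the integer index. Then
\begin{equation}
\label{eqn:pairing}
f_ie_j=1+(j-i)T.
\end{equation}
In particular, $P_i$ is an idempotent of rank one.

\begin{definition}
Let $\rho$ be the representation of $F$ with $\rho(x_i)=1+(X_i-1)P_i$. For $w\in F$, we put $\Theta_w=\tr\rho(w)$.
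\end{definition}

For every nonzero integer $m$, we have
\begin{equation}
\label{eqn:power}
\rho(x_i^m)=1+(X_i^m-1)P_i=(X_i^m-1)\bigl(u_m(X_i)+P_i\bigr).
\end{equation}
Thus $\Theta_w$ is a polynomial in $T$ whose coefficients are Laurent polynomials in the $X_i$. By Lemma~\ref{lem:homology}, trace equivalent elements with the same exponent sums have the same polynomial~$\Theta$.

If $w$ has at most one syllable, then $\Theta_w$ does not depend on $T$. Suppose now that $w$ is the word~\eqref{eqn:syllables} with $L\geq2$. For $k\in\mathbb{Z}/L\mathbb{Z}$, put
\[
U_k=u_{m_k}(X_{i_k}),\qquad d_k=i_{k+1}-i_k\neq0,\qquad c_k=\frac{1}{d_{k-1}}+\frac{1}{d_k}.
\]
Multiplying out~\eqref{eqn:power}, we find
\begin{equation}
\label{eqn:expansion}
\Theta_w=\prod_k\bigl(X_{i_k}^{m_k}-1\bigr)\cdot\sum_{I\subseteq\mathbb{Z}/L\mathbb{Z}}Q_I\prod_{k\in I}U_k,
\qquad
Q_I=\tr\prod_{k\notin I}P_{i_k},
\end{equation}
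where the matrices are multiplied in their order of appearance in $w$.

If $I$ is the whole index set, then $Q_I=2$. Otherwise, for $k\notin I$, let $k^+$ be the next index outside $I$ in the cyclic order. Here $k^+=k$ if $k$ is the only index outside $I$. By~\eqref{eqn:pairing},
\begin{equation}
\label{eqn:Q}
Q_I=\prod_{k\notin I}\bigl(1+(i_{k^+}-i_k)T\bigr).
\end{equation}
In all cases $Q_I\in\mathbb{Z}[T]$ has degree at most $L-|I|$.

The leading coefficient gives the result of Horowitz and Southcott quoted in the introduction.

\begin{proposition}[\cite{Horowitz,Southcott}]
\label{prop:types}
Trace equivalent elements have the same number of syllables of each type.
\end{proposition}

\begin{proof}
Inversion preserves types, so by Lemma~\ref{lem:homology} it is enough to recover these numbers from $\Theta_w$ and the exponent sums of $w$. If $L\geq2$, then $\Theta_w$ has degree $L$ in $T$, with leading coefficient
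\begin{equation}
\label{eqn:leading}
\Lambda_w=\prod_kd_k\cdot\prod_k\bigl(X_{i_k}^{m_k}-1\bigr).
\end{equation}
Let $\zeta$ be a root of unity of order $q$. The order of vanishing of $\Lambda_w$ along $X_i=\zeta$ is the number of syllables $x_i^m$ with $q\mid m$. These orders determine the number of syllables of type $(i,q)$ by descending induction on $q$. If instead $\Theta_w$ does not depend on $T$, then $L\leq1$, and the exponent sums determine $w$ up to conjugacy.
\end{proof}

\section{Adjacency numbers}

In this section we assume $L\geq3$. Define rational functions $\theta_1,\theta_2,\dots$ of the $X_i$ by
\[
\Theta_w=\Lambda_wT^L\bigl(1+\theta_1T^{-1}+\theta_2T^{-2}+\cdots\bigr).
\]
They depend only on $\Theta_w$.

\begin{proposition}
\label{prop:coefficients}
There are a constant $\alpha$ and a polynomial $\ell$ of degree at most one with constant coefficients such that
\begin{align}
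\theta_1&=\alpha+\sum_kc_kU_k, \label{eqn:first}\\
\theta_2-\tfrac12\theta_1^2&=-\sum_k\frac{U_kU_{k+1}}{d_k^2}-\frac12\sum_kc_k^2U_k^2+\ell(U_1,\dots,U_L). \label{eqn:second}
\end{align}
\end{proposition}

\begin{proof}
Let $c_I$ be the coefficient of $T^{L-|I|}$ in $Q_I$, divided by $\prod_kd_k$. We first compute $c_I$ for $|I|\leq2$ and then substitute into~\eqref{eqn:expansion}.

\begin{step}[1]
Calculation of $c_I$
\end{step}

In~\eqref{eqn:Q}, the number $i_{k^+}-i_k$ is the sum of the $d_j$ along the arc from $k$ to $k^+$. Removing one index $k$ therefore replaces the two factors $d_{k-1}$ and $d_k$ by their sum, so that
\[
c_{\{k\}}=\frac{d_{k-1}+d_k}{d_{k-1}d_k}=c_k.
\]
If $k$ and $l$ are distinct and not cyclically adjacent, the two replacements involve different factors, and $c_{\{k,l\}}=c_kc_l$. Removing two adjacent indices replaces three factors by their sum. These are three different factors because $L\geq3$. Hence
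\[
c_{\{k,k+1\}}=\frac{d_{k-1}+d_k+d_{k+1}}{d_{k-1}d_kd_{k+1}}=c_kc_{k+1}-\frac{1}{d_k^2}.
\]

\begin{step}[2]
Calculation of $\theta_1$ and $\theta_2$
\end{step}

Since $\deg Q_I\leq L-|I|$, only sets with $|I|\leq j$ contribute to $\theta_j$, and a set with $|I|=j$ contributes $c_I\prod_{k\in I}U_k$. For $j=1$, this is~\eqref{eqn:first}. The $L$ sets $\{k,k+1\}$ are distinct, so modulo polynomials of degree at most one in the $U_k$ we have
\[
\theta_2=\sum_{1\leq k<l\leq L}c_kc_lU_kU_l-\sum_k\frac{U_kU_{k+1}}{d_k^2}
\]
and
\[
\tfrac12\theta_1^2=\sum_{1\leq k<l\leq L}c_kc_lU_kU_l+\frac12\sum_kc_k^2U_k^2.
\]
Subtracting gives~\eqref{eqn:second}.
\end{proof}

\begin{definition}
For two types $\sigma$ and $\tau$, the \emph{adjacency number} of $w$ is
\[
J_w(\sigma,\tau)=\sum_k\sgn(m_km_{k+1}),
\]
where the sum runs over those $k\in\mathbb{Z}/L\mathbb{Z}$ for which the syllables in positions $k$ and $k+1$ have types $\sigma$ and $\tau$ in either order.
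\end{definition}

\begin{theorem}
\label{thm:adjacency}
If $w\equiv w'$ and $w$ has at least three syllables, then $J_w=J_{w'}$.
\end{theorem}

\begin{proof}
The two words have the same number of syllables by Proposition~\ref{prop:types}. Adjacency numbers are unchanged by inversion, so we may assume $\Theta_w=\Theta_{w'}$. They vanish for two types belonging to the same generator. Fix $i\neq j$, and apply $\partial^2/\partial X_i\partial X_j$ to~\eqref{eqn:second}. Each $U_k$ depends on a single variable, so only the first sum survives. By Lemma~\ref{lem:independence}, the derivative of $u_m$ satisfies $u_m'=\sgn(m)u_{|m|}'$. We obtain
\[
\frac{\partial^2}{\partial X_i\partial X_j}\Bigl(\theta_2-\tfrac12\theta_1^2\Bigr)
=-\frac{1}{(i-j)^2}\sum_{m,n\geq1}J_w\bigl((i,m),(j,n)\bigr)\,u_m'(X_i)\,u_n'(X_j).
\]
The left side depends only on $\Theta_w$. By the same lemma, the products $u_m'(X_i)u_n'(X_j)$ with $m,n\geq1$ are linearly independent, so their coefficients are determined.
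\end{proof}

\chapter{Reconstruction of words}
\label{ch:Reconstruction}

A cyclic word without repeated syllables can be regarded as a cycle whose vertices are its types. We will recover the edges of this cycle from the adjacency numbers. When only the syllables of one generator are distinct, we use these as the vertices and regard the other syllables as weights on the edges.

\section{Words without repeated syllables}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:types}, the words $w$ and $w'$ have the same number $L$ of syllables and the same types, each occurring once. A conjugacy class with at most two syllables is determined by its exponent sums. Hence for $L\leq2$ the theorem follows from Lemma~\ref{lem:homology}, and we assume $L\geq3$.

\begin{step}[1]
The cyclic order
\end{step}

Two syllables of $w$ are adjacent in at most one place. Thus $J_w(\sigma,\tau)$ is nonzero exactly when syllables of types $\sigma$ and $\tau$ are adjacent, and it is then the product of the signs of their exponents. The same is true of $w'$. By Theorem~\ref{thm:adjacency}, the two words define the same unoriented cycle on the set of types. After a cyclic rotation, $w'$ therefore has the same sequence of types as one of the words $w$ and $\overline{w}$. Call this word~$v$.

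\begin{step}[2]
The signs
\end{step}

Since $J_v=J_w=J_{w'}$, the product of the signs of any two consecutive exponents is the same in $v$ and in $w'$. So either all exponents of $w'$ agree with those of $v$, or all are opposite. In the first case $w'=v$, and in the second $w'=\overline{v}^{\,-1}$. This proves the first assertion.

\begin{step}[3]
The reverse word
\end{step}

It remains to show that if $w\equiv\overline{w}$, then only two generators occur. The words $w$ and $\overline{w}$ have the same exponent sums, so in this case they have the same function $\theta_1$. Reversal preserves the function $U_k$ attached to a syllable and changes the sign of the number $c_k$ attached to it. By~\eqref{eqn:first}, the sum $\sum_kc_kU_k$ is constant. Differentiating with respect to $X_i$ gives
\[
\sum_{k\,:\,i_k=i}c_k\sgn(m_k)\,u_{|m_k|}'(X_i)=0.
\]
The numbers $|m_k|$ in this sum are distinct, so every $c_k$ vanishes by Lemma~\ref{lem:independence}. But $c_k=0$ means that $i_{k-1}=i_{k+1}$. Hence the syllables of $w$ alternate between two generators.
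\end{proof}

Condition~(A) allows opposite exponents when $p=2$. The next lemma covers this case.

\begin{lemma}
\label{lem:short}
Every word~\eqref{eqn:twoletters} with $p\leq2$ has stable multiplicity one.
\end{lemma}

\begin{proof}
For $p=1$ this is part of Theorem~\ref{thm:main}. Let $p=2$ and $w'\equiv w$. By Lemma~\ref{lem:homology} and Proposition~\ref{prop:types}, we may assume that $w'$ has the same exponent sums and types as $w$. An unordered pair of nonzero integers is determined by its sum and its absolute values. Hence $w'$ has the same syllables as $w$. It is therefore conjugate to $w$ or to $a^{m_1}b^{n_2}a^{m_2}b^{n_1}$, and the latter word is conjugate to $\overline{w}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:GR}]
Condition~(B) says that there are no repeated syllables, so Theorem~\ref{thm:main} applies. Suppose (A) holds. By Lemma~\ref{lem:short}, we may assume $p\geq3$. Let $i\neq j$. Non-singularity excludes $m_i=m_j$. It also excludes $m_i=-m_j$, because this would give $m_k=m_i+m_j+m_k$ for any third index $k$. The same applies to the $n_j$, so (B) holds. The statement about~(C) is Example~\ref{ex:signs} below.
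\end{proof}

\section{Words with repeated syllables}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Two syllables of the same type are never adjacent, so $L\geq4$. Deleting the $R$ repeated syllables from the cyclic word $w$ leaves at most $R$ nonempty segments.

Let $w'\equiv w$. By Proposition~\ref{prop:types}, the same types are unrepeated in $w$ and in $w'$. By Theorem~\ref{thm:adjacency}, two of these types are adjacent in $w'$ exactly when they are adjacent in $w$, and the products of the signs then agree. Hence each segment $s$ of $w$ occurs in $w'$ as one of the four words $s^{\pm1}$, $\overline{s}^{\,\pm1}$. The other syllables of $w'$ are the repeated syllables of $w$, each with one of two possible signs.

Thus $w'$ is a cyclic arrangement of at most $2R$ blocks. There are at most $4^R2^R$ choices for the blocks and at most $(2R-1)!$ cyclic orders.
\end{proof}

\section{Distinct exponents of one generator}

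\begin{proof}[Proof of Theorem~\ref{thm:onesided}]
By Lemma~\ref{lem:short}, we may assume $p\geq3$. Let $w'\equiv w$. We may assume that $w'$ has the same exponent sums as $w$, so that their traces agree on $GL_2(\mathbb{C})$. By Proposition~\ref{prop:types}, we can write
\[
w'=a^{m_1'}b^{n_1'}\cdots a^{m_p'}b^{n_p'}
\]
up to conjugacy, where the $|n_j'|$ are a permutation of the $n_j$. Since $\sum_jn_j'=\sum_jn_j=\sum_j|n_j'|$, all $n_j'$ are positive.

\begin{step}[1]
Expansion in an eigenvalue of $b$
\end{step}

Let $X$, $y$, and $t$ be variables, and put
\[
e=\begin{pmatrix}1\\1\end{pmatrix},\qquad f=\begin{pmatrix}t&1-t\end{pmatrix},\qquad
A=\begin{pmatrix}X&0\\0&1\end{pmatrix},\qquad B=1+(y^{-1}-1)ef.
\]
Since $fe=1$, for $n>0$ we have
\[
B^n=(y^{-n}-1)(ef+v_n),\qquad v_n=\frac{y^n}{1-y^n}=y^n+y^{2n}+\cdots.
\]
For any integer $m$, write
\[
\varphi(m)=fA^me=1+t(X^m-1).
\]

Regard $w$ as a cycle with vertices labeled $m_1,\dots,m_p$, in which the edge joining $m_j$ to $m_{j+1}$ has weight $n_j$. Multiplying out gives
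\begin{equation}
\label{eqn:edges}
\frac{\tr w(A,B)}{\prod_j(y^{-n_j}-1)}=\sum_IG_I\prod_{j\in I}v_{n_j},
\end{equation}
where $I$ runs over the sets of edges. If $I$ consists of all edges, then $G_I=1+X^{m_1+\dots+m_p}$. Otherwise
\[
G_I=\prod_K\varphi\Bigl(\sum_{m\in K}m\Bigr),
\]
where $K$ runs over the connected components, including isolated vertices, of the graph with edge set $I$. The same formula holds for $w'$, with the same left side. We view both formulas as power series in $y$.

The constant term of~\eqref{eqn:edges} is $\prod_j\varphi(m_j)$. As a polynomial in $t$ over $\mathbb{C}(X)$, it has the roots $-u_{m_j}(X)$. Different integers $m$ give different functions $u_m$, so the $m_j'$ are a permutation of the $m_j$. We can therefore regard $w$ and $w'$ as weighted cycles on the same set $\{m_1,\dots,m_p\}$ of $p$ vertices.

\begin{step}[2]
Comparison of the edges
\end{step}

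Let $E_n$ and $E_n'$ be the sets of unoriented edges of weight $n$ in the two cycles. They have the same cardinality. Suppose that $E_n\neq E_n'$ for some $n$, and take the least such $n$.

Compare the coefficients of $y^n$ in~\eqref{eqn:edges} for $w$ and $w'$. The sets $I$ whose edges all have weight less than $n$ are the same for the two cycles, and they make the same contributions. Any other set $I$ contributes to the coefficient of $y^n$ only if it consists of a single edge of weight $n$. After division by $\prod_j\varphi(m_j)$, we are left with
\[
\sum_{\{m,k\}\in E_n}\frac{\varphi(m+k)}{\varphi(m)\varphi(k)}=\sum_{\{m,k\}\in E_n'}\frac{\varphi(m+k)}{\varphi(m)\varphi(k)}.
\]
A direct calculation gives $\varphi(m+k)-\varphi(m)\varphi(k)=t(1-t)(X^m-1)(X^k-1)$, and hence
\[
\frac{\varphi(m+k)}{\varphi(m)\varphi(k)}=1+\frac{t(1-t)}{(t+u_m)(t+u_k)}.
\]
The terms equal to $1$ cancel because $|E_n|=|E_n'|$. Lemma~\ref{lem:pairs} now implies $E_n=E_n'$, a contradiction.

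The two unoriented weighted cycles are therefore equal. According as their orientations agree or not, $w'$ is conjugate to $w$ or to $\overline{w}$.
\end{proof}

\section{Examples}

Both examples below are instances of classical trace identities~\cite{Horowitz,KLSS}. The first shows that condition~(C) is not sufficient.

\begin{example}
\label{ex:signs}
Let $U,V\in SL_2(\mathbb{C})$ have the same trace $s$. By the Cayley--Hamilton theorem, $\tr(UV^2)$ and $\tr(U^2V)$ both equal $s\tr(UV)-s$. Take $U=a$ and $V=gag^{-1}$ with $g=ba^3b^2$. We obtain
\[
a\,b\,a^3\,b^2\,a^2\,b^{-2}\,a^{-3}\,b^{-1}\;\equiv\;a^2\,b\,a^3\,b^2\,a\,b^{-2}\,a^{-3}\,b^{-1}.
\]
Both words satisfy~(C). The only syllable $a^{\pm1}$ has neighbors $b^{\pm1}$ in the first word and $b^{\pm2}$ in the second. So the words are not related by conjugation, inversion, and reversal. This is consistent with Theorem~\ref{thm:adjacency}, since the two neighbors contribute with opposite signs.
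\end{example}

The second example shows that condition~(B) cannot be imposed on one generator alone, and that Theorem~\ref{thm:onesided} needs its sign condition.

\begin{example}
\label{ex:onesided}
By Lemma~\ref{lem:obvious} and a cyclic rotation, $U^2VU^{-1}V^{-1}\equiv U^2V^{-1}U^{-1}V$ for all $U,V\in F$. Take $U=ba$ and $V=a^2ba^5$. We obtain
\[
b\,a\,b\,a^3\,b\,a^4\,b^{-1}\,a^{-5}\,b^{-1}\,a^{-2}\;\equiv\;b\,a\,b\,a^{-4}\,b^{-1}\,a^{-3}\,b^{-1}\,a^2\,b\,a^5.
\]
The absolute values of the exponents of $a$ are distinct, and they occur in the cyclic orders $(1,3,4,5,2)$ and $(1,4,3,2,5)$. These orders differ even up to reversal.
\end{example}

\chapter{Closed geodesics}
\label{ch:Geodesics}

To apply our results on a closed surface $S$, we must show that a curve which always has the same length as $\gamma$ lies in the same one-holed torus. This follows from a result of Leininger.

\section{Curves of equal length}

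In this chapter, a curve is an unoriented free homotopy class of primitive essential closed curves, and its length is that of its geodesic representative.

\begin{theorem}[\cite{Leininger}, Theorem~1.4]
\label{thm:Leininger}
Let $S$ be a closed orientable surface of genus at least two. Suppose that two curves have the same length in every hyperbolic metric on $S$. Then their squared traces agree in every representation $\pi_1(S)\rightarrow SL_2(\mathbb{C})$, and they have the same geometric intersection number with every essential simple closed curve.
\end{theorem}

We keep the notation of Theorem~\ref{thm:surfaces}. There is a presentation
\[
\pi_1(S)=\langle a,b,a_2,b_2,\dots,a_g,b_g\mid[a,b][a_2,b_2]\cdots[a_g,b_g]=1\rangle.
\]
Fixing $a$ and $b$, sending $a_2\mapsto b$ and $b_2\mapsto a$, and killing the other generators defines a retraction $\pi_1(S)\rightarrow F(a,b)$. Consequently every representation of $F(a,b)$ extends to $\pi_1(S)$. Moreover, elements of $F(a,b)$ which are conjugate, or are proper powers, in $\pi_1(S)$ are so already in $F(a,b)$. The words $w$ and $\overline{w}$ are not proper powers because the $m_j$ are distinct, so they define curves.

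\begin{proposition}
\label{prop:curves}
Under the hypotheses of Theorem~\ref{thm:surfaces}, exactly two curves have the same length as $\gamma$ in every hyperbolic metric. They are given by $w$ and $\overline{w}$.
\end{proposition}

\begin{proof}
We first check that $\gamma$ has positive intersection number with the simple curve $a$. Otherwise its geodesic representative would be disjoint from $a$ or equal to it, and $w$ would be conjugate into the subgroup $\langle a,bab^{-1}\rangle$ carried by $\Sigma$ cut along $a$. In any element of this subgroup, the syllables of $b$ are absent or alternate between $b$ and $b^{-1}$. This is excluded both by~(B) and by the positivity of the $n_j$.

Let $\gamma'$ have the same length as $\gamma$ in every metric. By Theorem~\ref{thm:Leininger}, it has intersection number zero with $\partial\Sigma$ and positive intersection number with $a$. Hence it lies in $\Sigma$ and is given by some $w'\in F(a,b)$. By the same theorem and the retraction, $(\tr w)^2=(\tr w')^2$ on $SL_2(\mathbb{C})^2$. This variety is irreducible, and both traces equal $2$ at the trivial representation, so $w\equiv w'$. By Theorem~\ref{thm:main} or Theorem~\ref{thm:onesided}, the curve $\gamma'$ is given by $w$ or $\overline{w}$.

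Conversely, these two curves always have the same length by Lemma~\ref{lem:obvious}. It remains to see that they are different. The word $\overline{w}$ is not conjugate to $w$, since it reverses the cyclic order of the $p\geq3$ distinct syllables $a^{m_j}$. It is not conjugate to $w^{-1}$, since $b^{n_1}$ is a syllable of $\overline{w}$ and is not a syllable of $w^{-1}$ under either hypothesis.
\end{proof}

\section{Generic metrics}

\begin{proof}[Proof of Theorem~\ref{thm:surfaces}]
The length of a curve is a real analytic function on the Teichm\"uller space of $S$, which is connected. For each curve other than the two in Proposition~\ref{prop:curves}, the metrics in which it has the same length as $\gamma$ therefore form a set of measure zero. There are only countably many curves, so the union of these sets has measure zero.
\end{proof}

\appendix

\chapter{Linear independence of rational functions}
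\label{ch:Appendix}

Here we prove the properties of the functions $u_m=1/(X^m-1)$ that were used in Chapters~\ref{ch:Invariants} and~\ref{ch:Reconstruction}. Linear independence always means independence over $\mathbb{C}$.

\begin{appendixlemma}
\label{lem:independence}
We have $u_{-m}=-1-u_m$. The functions $1,u_1,u_2,\dots$ are linearly independent, and so are the derivatives $u_1',u_2',\dots$.
\end{appendixlemma}

\begin{proof}
The identity is immediate. In a linear relation among $1,u_1,\dots,u_m$, only $u_m$ has a pole at a primitive $m$th root of unity, so its coefficient vanishes. Independence follows by induction. A relation among the derivatives integrates to a relation among $1,u_1,u_2,\dots$.
\end{proof}

\begin{appendixlemma}
\label{lem:pairs}
The rational functions
\[
\frac{1}{(t+u_m)(t+u_k)}\in\mathbb{C}(X,t),
\]
indexed by the unordered pairs $\{m,k\}$ of distinct nonzero integers, are linearly independent.
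\end{appendixlemma}

\begin{proof}
Suppose there is a nontrivial relation with coefficients $\delta(m,k)=\delta(k,m)$. Extend $\delta$ by zero to all pairs of integers. Among the integers belonging to a pair with nonzero coefficient, choose $m$ with $|m|$ maximal. Taking the residue at $t=-u_m$ gives
\[
\sum_{k\neq0,m}\frac{\delta(m,k)}{u_k-u_m}=0.
\]
From $X^k-1=X^m(X^{k-m}-1)+(X^m-1)$, we get
\[
\frac{1}{u_k-u_m}=-\frac{(X^m-1)(X^k-1)}{X^m(X^{k-m}-1)}=-\frac{(X^m-1)^2}{X^m}\bigl(u_{k-m}+u_m+1\bigr).
\]
Therefore
\begin{equation}
\label{eqn:residue}
\sum_{k\neq0,m}\delta(m,k)\bigl(u_{k-m}+u_m+1\bigr)=0.
\end{equation}

Now fix $k$ with $\delta(m,k)\neq0$, and put $d=k-m$. We have $k\neq0$, and $k\neq2m$ by maximality, so $|d|\neq|m|$. Also $|m-d|=|2m-k|>|m|$, because $|k|\leq|m|$ and $k\neq m$. Hence $\delta(m,m-d)=0$ by maximality. When~\eqref{eqn:residue} is written in terms of $1,u_1,u_2,\dots$, the coefficient of $u_{|d|}$ is thus
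\[
\sgn(d)\bigl(\delta(m,m+d)-\delta(m,m-d)\bigr)=\sgn(d)\,\delta(m,k)\neq0.
\]
This contradicts Lemma~\ref{lem:independence}.
\end{proof}

\backmatter

\end{document}
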